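\documentclass[a4paper,oneside]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Herm}{Herm}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\UU}{U}
\DeclareMathOperator{\OO}{O}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\artanh}{artanh}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fp}{\mathfrak p}
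\newcommand{\fa}{\mathfrak a}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fz}{\mathfrak z}
\newcommand{\fB}{\mathfrak B}
\newcommand{\fU}{\mathfrak U}
\newcommand{\one}{\mathbf 1}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{cor}[teo]{Corollary}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[teo]{Definition}
\newtheorem{ex}[teo]{Example}
\theoremstyle{remark}
\newtheorem{rem}[teo]{Remark}

\title{Convex models and analytic compactifications of symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Alessandrini, Berenstein, Retakh, Rogozinnikov and Wienhard constructed precompact and upper half-space models for the symmetric spaces of symplectic groups over Hermitian algebras and their complexifications. We extend these two models to all symmetric spaces of noncompact type, including the exceptional ones. The precompact model is an explicit bounded convex domain, and the group action extends real analytically to its closure.

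We determine exactly which flag manifolds occur as the only closed orbit of a real analytic compactification, and we classify these compactifications: each is the closure of one of our convex domains. In particular, the known compactification for $\Sp(2n,\CC)$, $n\geq2$, is unique, its direct analog for $E_7(\CC)$ does not exist, and for $G_2$ there is one which does not come from a smooth algebraic variety.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The disk and the upper half-plane show two different sides of the hyperbolic plane. The disk is a bounded convex domain on which $\SL_2(\R)$ acts analytically up to the boundary. In the half-plane the stabilizer of a boundary point acts by affine maps, and the Lie algebra acts by polynomial vector fields.

In \cite{ABRRW}, Alessandrini, Berenstein, Retakh, Rogozinnikov and Wienhard generalized this picture to the groups $\Sp_2(A,\sigma)$, where $(A,\sigma)$ is a Hermitian algebra or the complexification of one. Their main theorems on symmetric spaces provide, among other models, a precompact model and an upper half-space model, and a compactification in which the space of isotropic lines is a closed orbit. They cover $\Sp(2n,\R)$, $\UU(n,n)$, $\SO^*(4n)$ and the complexifications of these groups. Our aim is to find the full range of validity of these statements.
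\begin{enumerate}
\item We construct precompact and upper half-space models, and the corresponding analytic compactifications, for every symmetric space of noncompact type. They depend on a polytope, and the models of \cite{ABRRW} are those of a cube.
\item We give a necessary and sufficient condition for a flag manifold to be the only closed orbit of an analytic compactification.
\item We prove that our construction yields all analytic compactifications with such a closed orbit, and we list them up to isomorphism.
\end{enumerate}

The models of \cite{ABRRW} have been extended to further classical groups by Huang, Kydonakis, Rogozinnikov and Wienhard \cite{HKRW}, and to symplectic groups over Hermitian Lie subgroups of $A^\times$ by Rogozinnikov \cite{Rog}. Related realizations are the real bounded symmetric domains of Loos \cite{Loos} and the Grassmannian models of classical spaces \cite{CL}. None of these constructions applies to all groups. For arbitrary groups two results are close to ours. Oshima \cite{Osh} constructed an analytic compactification whose closed orbit is the full flag manifold. Kor\'anyi \cite{Kor} and Biliotti--Ghigi \cite{BG} identified Satake compactifications with convex bodies by homeomorphisms. Here we obtain convexity and analyticity at the same time, and we do so for partial flag manifolds as well.

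The analytic compactifications of real hyperbolic space by a closed ball were classified by Kloeckner \cite{Kl1}, who also showed that in higher rank the visual compactification cannot be made differentiable \cite{Kl2}. We are not aware of an earlier classification in higher rank. In algebraic geometry there are smoothness criteria for compactifications of groups and of symmetric varieties \cite{Tim,Ruz,BGMR,GR}, and Definition~\ref{df:adm} below is a real analytic counterpart of them. The analytic and the algebraic problem have different answers, see Example~\ref{ex:G2}.

\subsection{Models of the symmetric space}

Let $G$ be a closed connected subgroup of $\GL(d,\R)$ which is stable under transposition. Let $K=G\cap\OO(d)$, let $\fg=\fk\oplus\fp$ be the Cartan decomposition, and let $X=G/K$, with base point $o$. We equip $\fp$ with the trace form $\langle\cdot,\cdot\rangle$ and fix a maximal abelian subspace $\fa\subset\fp$, of dimension $r\geq1$. We write $\Sigma$ for the restricted root system and $W$ for its Weyl group. For $v\in\fa$, let $W_v$ be the stabilizer of $v$ and $\Sigma_v$ the set of roots vanishing on $v$. Let $\fl$ be the centralizer of $v$ in $\fg$, and let $\fn^\pm$ be the sum of the root spaces $\fg_\alpha$ with $\pm\alpha(v)>0$. The parabolic subgroup with Lie algebra $\fl\oplus\fn^+$ is denoted by $P_v$.

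\begin{df}\label{df:comp}
An \emph{analytic compactification} of $X$ is given by an open analytic embedding of $X$ into a real analytic manifold $M$, such that the closure $\overline X$ is compact and the vector fields of $\fg$ on $X$ extend analytically to $M$. Two of them are \emph{isomorphic} if the identity of $X$ extends to a homeomorphism of the closures which is, near every point, the restriction of an analytic diffeomorphism between open subsets of the ambient manifolds.
\end{df}

For example, the closure of an open orbit $X$ in a compact analytic $G$-manifold is an analytic compactification.

\begin{df}\label{df:adm}
A basis $h_1,\dots,h_r$ of $\fa$, with dual basis $\lambda_1,\dots,\lambda_r$, is \emph{adapted} to $v\in\fa$ if
\begin{enumerate}
\item[(A1)] $W_v$ permutes $h_1,\dots,h_r$;
\item[(A2)] every root in $\Sigma_v$ has the form $\frac12(\lambda_i-\lambda_j)$;
\item[(A3)] $2\alpha(h_i)\in\Z_{\geq0}$ for all $i$ and all roots $\alpha$ with $\alpha(v)>0$.
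\end{enumerate}
An \emph{admissible polytope} is a $W$-invariant compact convex polytope $\Delta\subset\fa$ of dimension $r$, together with a $W$-equivariant choice of an outward normal vector $h_F$ for each facet $F$, such that at each vertex $v$ the vectors $h_F$ with $v\in F$ form a basis adapted to $v$.
\end{df}

We write $\ell_F=b_F-\langle h_F,\cdot\rangle$, where the constant $b_F$ is chosen so that $\ell_F$ vanishes on $F$. Every semisimple group has admissible polytopes, see Proposition~\ref{prop:weyl}.

\begin{teo}\label{thm:models}
Let $\Delta$ be an admissible polytope, with interior $\mathring\Delta$. Then $X$ has
\begin{enumerate}
\item a precompact model $\fB:=\Ad(K)\mathring\Delta$. This is a bounded convex domain in $\fp$, and
$$\Phi\colon\fB\to X,\qquad \Ad(k)x\mapsto k\exp\Big(-\sum_F \log(\ell_F(x))\,h_F\Big)\,o$$
is an analytic diffeomorphism;
\item for every vertex $v$, an upper half-space model $\fU_v:=\fn^-\times V_+$, where $V_+$ is the positive cone of a formally real Jordan algebra $V$ of rank $r$. On it $\fg$ acts by polynomial vector fields.
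\end{enumerate}
The transition map $\fB\to\fU_v$ extends to an analytic diffeomorphism from a neighborhood of $v$ in $\fp$ onto a neighborhood of $0$ in $\fn^-\times V$. The closure $\overline\fB\subset\fp$ is an analytic compactification of $X$. Its closed $G$-orbits are the flag manifolds $\Ad(K)v\cong G/P_v$, where $v$ is a vertex of $\Delta$.
\end{teo}

\subsection{Classification of analytic compactifications}

Now let $G$ be semisimple. Let $\Pi\subset\Sigma$ be a system of simple roots, let $v$ be dominant, and put $I=\Pi\cap\Sigma_v$. We call a node of $\Pi\setminus I$ \emph{free} if it is not joined to any node of $I$ in the Dynkin diagram.

\begin{teo}\label{thm:class}
The following are equivalent:
\begin{enumerate}
\item[(a)] $X$ has an analytic compactification whose only closed $G$-orbit is $G/P_v$.
\item[(b)] The polytope $\conv(Wv)$ is simple of dimension $r$, and $\Sigma_v$ is reduced.
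\item[(c)] Every irreducible component of $\Sigma_v$ is reduced of type $A$. Its Dynkin diagram is joined to $\Pi\setminus I$ by exactly one (possibly multiple) edge, which starts at one of its end nodes. Different components are joined to different nodes.
\end{enumerate}
If they hold, every compactification as in \textup{(a)} is isomorphic to $\overline\fB$ for exactly one admissible choice of normal vectors on $\conv(Wv)$. These choices correspond bijectively to the assignments of a positive integer to each free node.
\end{teo}

The combinatorial part, the equivalence of (b) and (c), is due to Renner \cite{Ren}. In rank one the theorem gives one compactification for each positive integer, as in \cite{Kl1}.

\subsection{Classical and exceptional groups}

For the groups of \cite{ABRRW}, and for the complexified groups of tube type which are not treated there, we obtain the following.

\begin{cor}\label{cor:intro}
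\begin{enumerate}
\item For $\Sp(2n,\R)$, $\SU(n,n)$, $\SO^*(4n)$ and $\Sp(2n,\CC)$, $n\geq2$, the compactification of \cite{ABRRW} is the unique analytic compactification whose only closed orbit is the space of isotropic lines.
\item For $\Spin(n+2,\CC)$, $n\geq4$, no analytic compactification has the complex quadric as its only closed orbit.
\item For $E_7(\CC)$, the Freudenthal variety, i.e.\ the flag manifold with Levi factor of type $E_6$, is not an orbit in any analytic compactification.
\end{enumerate}
\end{cor}

Theorem~\ref{thm:models} still gives models for these groups, with other flag manifolds at infinity. For instance, the symmetric space of $E_7(\CC)$ has the upper half-space model
$$\CC^{56}\times\Herm^+(4,\CC)\times\Herm^+(2,\CC)\times\R_{>0}.$$

\begin{rem}
We work over $\R$ only. We do not generalize the projective model of \cite{ABRRW}: the action is extended to a neighborhood of $\overline\fB$ as a local action, and no closed ambient $G$-manifold is constructed. The role of the complex and quaternionic structures is played by the Cartan involutions, see Section~\ref{sec:class}.
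\end{rem}

\noindent{\bf Structure of the paper:} In Section~\ref{sec:polytopes} we attach a Jordan algebra to an adapted basis and describe the admissible Weyl polytopes. In Section~\ref{sec:models} we construct the models and prove Theorem~\ref{thm:models}. Theorem~\ref{thm:class} is proved in Section~\ref{sec:class}. In Section~\ref{sec:examples} we recover the models of \cite{ABRRW} and treat the exceptional groups.

\section{Admissible polytopes and Jordan algebras}\label{sec:polytopes}

In this section we set up the algebraic data from which the models are built.

\subsection{Main definitions}

We use the standard structure theory of symmetric spaces \cite{Hel}. Let $m_\alpha=\dim\fg_\alpha$, and let $\theta$ be the Cartan involution. For $x=go\in X$ we put $\theta_x=\Ad(g)\theta\Ad(g)^{-1}$; its fixed space is the isotropy algebra of $x$. Given $v\in\fa$, let $L$ and $N^\pm$ be the connected subgroups with Lie algebras $\fl$ and $\fn^\pm$, and put
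$$K_L:=K\cap L,\qquad V:=\fl\cap\fp=\Ad(K_L)\fa.$$
The horospherical decomposition says that $N^-\times Lo\to X$ is an analytic diffeomorphism.

For formally real Jordan algebras we refer to \cite[Chapters III--V]{FK}. We write $\one$ for the unit, $R_w$ for the multiplication by $w$, and $e^w$ for the Jordan exponential. The latter is an analytic diffeomorphism onto the positive cone, with inverse $\log$. A Jordan frame $c_1,\dots,c_r$ gives the Peirce decomposition $\bigoplus_i\R c_i\oplus\bigoplus_{i<j}V_{ij}$, and multiplication by $\sum a_ic_i$ acts on $V_{ij}$ as $\frac12(a_i+a_j)$.

In an analytic compactification we discard the components of $M$ which miss $X$. The extended vector fields then satisfy the bracket relations, so they define a local analytic action of $G$ on $M$. Their flows preserve $X$, and they exist for a uniform time near the compact set $\overline X$. Hence $G$ acts on $\overline X$, and every element of $G$ acts locally as the restriction of an analytic diffeomorphism.

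\subsection{The Jordan algebra of an adapted basis}

\begin{prop}\label{prop:jordan}
Let $h_1,\dots,h_r$ be adapted to $v$. There is a unique structure of a formally real Jordan algebra on $V$ such that $h_1,\dots,h_r$ is a Jordan frame and
$$\rho(Z+w):=\ad Z-R_w\qquad(Z\in\fl\cap\fk,\ w\in V)$$
is a representation of $\fl$ on $V$. This representation integrates to $L$, and $\exp(w)o\mapsto e^{-w}$ is an $L$-equivariant analytic diffeomorphism $Lo\to V_+$. Moreover, $V_{ij}=\fp\cap(\fg_\alpha+\fg_{-\alpha})$ for $\alpha=\frac12(\lambda_i-\lambda_j)$.
\end{prop}

\begin{proof}
A reflection which permutes linearly independent vectors non-trivially acts on them as a transposition. So the reflection in a root $\frac12(\lambda_i-\lambda_j)\in\Sigma_v$ exchanges $h_i$ and $h_j$, and the coroot is $2(h_i-h_j)$. Hence $\{1,\dots,r\}$ splits into blocks $B$ such that $\Sigma_v$ consists of all $\frac12(\lambda_i-\lambda_j)$ with $i\neq j$ in the same block. Accordingly, $\fl$ is the direct sum of an ideal contained in $\fk$ and of ideals $\R h_B\oplus\fl_B$. Here $h_B=\sum_{i\in B}h_i$ is central, and $\fl_B$ is simple with restricted root system $A_{m-1}$, $m=|B|$, or zero if $m=1$.

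By the classification \cite[Chapter X]{Hel}, $\fl_B$ is one of $\mathfrak{sl}(m,\R)$, $\mathfrak{sl}(m,\CC)$, $\mathfrak{sl}(m,\HH)$, $\mathfrak{so}(1,k)$ (for $m=2$) and $\mathfrak e_{6(-26)}$ (for $m=3$). These are the derived algebras of the Lie algebras $\Der(V_B)\oplus\{R_w\mid w\in V_B\}$ of the simple formally real Jordan algebras $V_B$ of rank $m$ \cite[Chapter V]{FK}. Choose an isomorphism which respects the Cartan decompositions and maps $\fa\cap\fl_B$ into the span of the $R_{c_i}$, for a Jordan frame $(c_i)_{i\in B}$. The automorphisms of $A_{m-1}$ are permutations up to sign. After renumbering the frame, and composing with $\theta$ if necessary, we therefore have $h_i-h_j\mapsto -R_{c_i-c_j}$.

Put $V_B=\R$ if $m=1$. Let $h_B$ act on $V_B$ as $-\Id$, and let the other ideals act on $V_B$ as zero. This gives a representation $\rho$ on $\bigoplus_B V_B$. We identify $V$ with $\bigoplus_BV_B$ by $w\mapsto-\rho(w)\one$. Then $h_i$ corresponds to $c_i$, and $\rho$ has the required form.

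For any structure as in the statement, $\fl\cap\fk$ acts by derivations. So the squaring map is $K_L$-equivariant, and it is prescribed on $\fa$. This proves uniqueness.

The universal cover of $L$ acts transitively on $Lo$ and on $V_+$. We have $\exp(\rho(w))\one=e^{-w}$, so by the Cartan decomposition $o$ and $\one$ have the same stabilizer. This gives the equivariant diffeomorphism. Since $V_+$ spans $V$, the representation descends to $L$. Finally, for $H\in\fa$ and $w\in V_{ij}$ we have $[[H,w],H]=[R_H,R_w]H=-\alpha(H)^2w$, which identifies $V_{ij}$.
\end{proof}

Thus the weights of $\fa$ on $V$ are the $-\lambda_i$, with multiplicity one, and the $-\frac12(\lambda_i+\lambda_j)$, with multiplicity $m_{ij}:=\dim V_{ij}$. For $y=\sum y_ih_i$ with all $y_i>0$, and $\mu\in\fa^*$, we write
$$y^\mu:=\prod_iy_i^{\mu(h_i)}.$$
If $y=e^{-H}$, then $y^\mu=e^{-\mu(H)}$.

\begin{lem}\label{lem:poly}
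Let $Q$ be an analytic $K_L$-equivariant map from $V_+$ to a finite-dimensional representation of $K_L$. If $Q$ is polynomial on $V_+\cap\fa$, then $Q$ is polynomial.
\end{lem}

\begin{proof}
Let $N$ be the degree of $Q$ on $V_+\cap\fa$. Every $y\in V$ is $K_L$-conjugate to an element of $\fa$. Hence $t\mapsto Q(y+t\one)$, defined for large $t$, is a polynomial of degree at most $N$. By Lagrange interpolation at $N+1$ large nodes, the value of this polynomial at $t=0$ depends analytically on $y$. This extends $Q$ analytically to $V$. For $y\in V_+$, the map $t\mapsto Q(ty)$ is also a polynomial of degree at most $N$. So the homogeneous terms of degree greater than $N$ in the Taylor series of $Q$ at $0$ vanish on $V_+$, and therefore vanish identically.
\end{proof}

\subsection{Weyl polytopes}

Let $G$ be semisimple, and let $v$ and $I$ be as in Theorem~\ref{thm:class}. If $\fa^+$ is the closed dominant chamber, the outward normal cone of $\conv(Wv)$ at $v$ is
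$$C_v=W_v\,\fa^+=\{H\in\fa\mid\alpha(H)\geq0\text{ for all roots with }\alpha(v)>0\}.$$
Two vectors of $C_v$ which are conjugate under $W$ are conjugate under $W_v$, since both are $W_v$-conjugate to the same dominant vector. So a $W_v$-equivariant choice of normals for the facets through $v$ extends uniquely to a $W$-equivariant choice for all facets. Consequently, \emph{the admissible choices of normals on $\conv(Wv)$ are the same as the bases, up to order, which are adapted to $v$ and generate the cone $C_v$.}

\begin{prop}\label{prop:weyl}
Conditions \textup{(b)} and \textup{(c)} of Theorem~\ref{thm:class} are equivalent, and they hold if and only if $\conv(Wv)$ has an admissible choice of normals. These choices are given by the dual bases
$$\{\,2w\alpha/k_\alpha\mid\alpha\in\Pi\setminus I,\ w\in W_v\,\},$$
where $k_\alpha=-\alpha(\beta^\vee)$ if $\alpha$ is joined to $\beta\in I$, and $k_\alpha$ is an arbitrary positive integer if $\alpha$ is free. In particular, $\conv(Wv)$ can be made admissible whenever $I=\varnothing$.
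\end{prop}

\begin{proof}
The wall of $\fa^+$ defined by $\alpha\in\Pi$ lies in the boundary of $C_v$ exactly when $\alpha\notin I$. So the facets of $C_v$ correspond bijectively to the roots in $S=W_v(\Pi\setminus I)$. The polytope is simple of dimension $r$ if and only if $S$ is a basis of $\fa^*$. Note that the orbits $W_v\alpha$, $\alpha\in\Pi\setminus I$, are distinct.

Assume (b). The reflections of $W_v$ act on $S$ as transpositions, so $W_v$ is the product of the symmetric groups of the orbits $W_v\alpha$. An orbit with $m\geq2$ elements corresponds to a component of $I$ of type $A_{m-1}$, which is joined to $\alpha$ and to no other node of $\Pi\setminus I$. The stabilizer of $\alpha$ in this factor is generated by the simple reflections which fix $\alpha$, and it is the symmetric group on the other $m-1$ elements. So exactly one node of the component is joined to $\alpha$, and it is an end node. This is (c). Conversely, under (c) the set $S$ has $|\Pi\setminus I|+|I|=r$ elements and spans $\fa^*$, which gives (b).

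An admissible choice of normals implies (b), by (A2). Assume now that (b) and (c) hold. The bases which generate $C_v$ and satisfy (A1) are dual to the displayed sets, with arbitrary real numbers $k_\alpha>0$. If $\alpha$ is joined to $\beta\in I$, then $s_\beta$ exchanges $\lambda=2\alpha/k_\alpha$ with $s_\beta\lambda$, and
$$\tfrac12(s_\beta\lambda-\lambda)=-\frac{\alpha(\beta^\vee)}{k_\alpha}\,\beta.$$
All roots in the component of $\beta$ are conjugate to $\beta$ under $W_v$. So (A2) is equivalent to the equalities $k_\alpha=-\alpha(\beta^\vee)$. Condition (A3) forces every $k_\alpha$ to be an integer. Conversely, if they are integers, then $2\gamma(h_i)\in\Z$ for all simple roots $\gamma$, hence for all roots. The sign condition in (A3) holds because $h_i\in C_v$.
\end{proof}

\section{Models for the symmetric space}\label{sec:models}

In this section $G$ need not be semisimple.

\subsection{Upper half-space model}

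Let $h_1,\dots,h_r$ be a basis adapted to $v$.

\begin{df}
The \emph{upper half-space model} is $\fU_v:=\fn^-\times V_+$. We identify it with $X$ by
$$(\xi,l\cdot\one)\mapsto\exp(\xi)\,l\,o\qquad(\xi\in\fn^-,\ l\in L).$$
\end{df}

The group $L$ acts on $\fU_v$ by linear maps of $\fn^-\times V$, and $N^-$ acts by polynomial maps. For $\Sigma_v=\varnothing$ the next computation is that of Oshima \cite{Osh}.

\begin{prop}\label{prop:half}
The vector fields of $\fg$ on $\fU_v$ are polynomial. The isotropy algebra of $0\in\fn^-\times V$ is $\fl\oplus\fn^+$.
\end{prop}

\begin{proof}
Let $\theta_y$ be the Cartan involution of the point $(0,y)$. It maps $\fn^+$ to $\fn^-$. If $y\in V_+\cap\fa$ and $\eta\in\fg_\alpha\subset\fn^+$, then
\begin{equation}\label{eq:theta}
\theta_y\eta=y^{2\alpha}\,\theta\eta .
\end{equation}
By (A3) and Lemma~\ref{lem:poly}, the map $y\mapsto\theta_y|_{\fn^+}$ is polynomial. It vanishes at $y=0$.

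Write $\eta\in\fg$ as $\eta^-+\eta^0+\eta^+$, according to $\fg=\fn^-\oplus\fl\oplus\fn^+$. The vector field of $\eta^++\theta_y\eta^+$ vanishes at $(0,y)$. So the value of the vector field of $\eta$ at $(0,y)$ is
\begin{equation}\label{eq:field}
\big(\eta^--\theta_y\eta^+,\ \rho(\eta^0)y\big).
\end{equation}
Its value at $(\xi,y)$ is obtained by replacing $\eta$ with $\Ad(\exp(-\xi))\eta$ and translating by $\exp\xi$. Both operations are polynomial in $\xi$. The last statement follows from \eqref{eq:field}.
\end{proof}

\subsection{Precompact model}

Let $\Delta$ be an admissible polytope.

\begin{df}
The \emph{precompact model} is $\fB:=\Ad(K)\mathring\Delta\subset\fp$.
\end{df}

Kostant's theorem \cite{Kos} states that for $x\in\fa$ the orthogonal projection of $\Ad(K)x$ to $\fa$ is $\conv(Wx)$. Hence
$$\fB=\{x\in\fp\mid\langle\Ad(k)h_F,x\rangle<b_F\text{ for all $k\in K$ and all facets $F$}\}.$$
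This is a bounded convex domain with closure $\Ad(K)\Delta$.

To map it to $X$ we borrow Guillemin's potential from toric geometry \cite{Gui}:
$$f:=\sum_F(\ell_F\log\ell_F-\ell_F),\qquad\Psi:=\nabla f=-\sum_F\log(\ell_F)\,h_F .$$
Since the $\ell_F$ are bounded on $\Delta$, there is $c>0$ such that
\begin{equation}\label{eq:hess}
D\Psi=\sum_F\frac{h_F\otimes h_F}{\ell_F}\geq c\Id\quad\text{on }\mathring\Delta.
\end{equation}

\begin{prop}\label{prop:bij}
The map $\Phi\colon\fB\to X$, $\Ad(k)x\mapsto k\exp(\Psi(x))o$, is a well defined $K$-equivariant bijection.
\end{prop}

\begin{proof}
For $H\in\fa$, the strictly concave function $\langle H,\cdot\rangle-f$ has infinite inward slope at the boundary of $\Delta$. So it has exactly one critical point in $\mathring\Delta$. Thus $\Psi\colon\mathring\Delta\to\fa$ is a $W$-equivariant bijection. In particular the same roots vanish on $x$ and on $\Psi(x)$, so these two elements have the same centralizer in $K$. Every $K$-orbit in $\fp$ meets $\fa$ in one $W$-orbit. Hence $\Psi$ extends to a $K$-equivariant bijection $\fB\to\fp$.
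\end{proof}

\subsection{Connection between models}

We now show that the transition between the two models stays analytic and non-degenerate at the boundary.

\begin{prop}\label{prop:cayley}
Let $x_0\in\Delta$, and let $v$ be a vertex of the smallest face containing $x_0$. Number the facets $F_1,\dots,F_r$ through $v$ so that $F_1,\dots,F_s$ are those containing $x_0$, where $0\leq s\leq r$. Then $\Phi\colon\fB\to\fU_v$ extends to an analytic diffeomorphism from a neighborhood of $x_0$ in $\fp$ onto an open subset of $\fn^-\times V$. It maps $x_0$ to a point $(0,\sum_{i>s}y_ih_i)$ with $y_i>0$.
\end{prop}

\begin{proof}
Write $h_i=h_{F_i}$, $\ell_i=\ell_{F_i}$ and $h=h_1+\dots+h_s$. Let $V'=\{w\in V\mid h\circ w=w\}$. This is a Jordan subalgebra with unit $h$. Let $\fz$ be the centralizer of $x_0$ in $\fg$, let $\fp_0=\fz\cap\fp$, and let $K_0$ be the connected subgroup with Lie algebra $\fz\cap\fk$.

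1. We show that $V'\subset\fp_0$ and that $K_0$ acts on $V'$ by Jordan automorphisms. If a reflection $s_\alpha$ exchanges $h_i$ and $h_j$, then $b_{F_i}=b_{F_j}$. So $\alpha$ is proportional to $\ell_i-\ell_j$ and vanishes on $v$, and (A2) gives $\alpha=\pm\frac12(\lambda_i-\lambda_j)$. If $i,j\leq s$, then $\alpha$ also vanishes on $x_0$. Since $W_{x_0}$ permutes $h_1,\dots,h_s$, it follows that $\Sigma_{x_0}$ is the orthogonal union of
$$\Sigma'=\Sigma_v\cap\{\tfrac12(\lambda_i-\lambda_j)\mid i,j\leq s\}\quad\text{and}\quad\Sigma''=\{\alpha\in\Sigma_{x_0}\mid\alpha(h_1)=\dots=\alpha(h_s)=0\}.$$
Their root spaces generate commuting ideals $\fz'$ and $\fz''$ of $\fz$. By Proposition~\ref{prop:jordan}, $V'$ is spanned by $h_1,\dots,h_s$ and $\fz'\cap\fp$. So $V'\subset\fp_0$, and $\fz''$ centralizes $V'$. The algebra $\fz\cap\fk$ is the sum of $\fz''\cap\fk$, of $\fz'\cap\fk$, and of the centralizer of $\fa$ in $\fk$. The last two lie in $\fl\cap\fk$ and annihilate $h$, so they act on $V'$ by derivations.

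2. We construct the extension. Using the Jordan trace, define an affine map $y\colon\fp_0\to V'$ by
$$\tr(y(x)\circ w)=\langle x_0-x,w\rangle\qquad\text{for all }w\in V'.$$
It is $K_0$-equivariant by Step 1, and $y(x)=\sum_{i\leq s}\ell_i(x)h_i$ for $x\in\fa$.

Let $f_0$ be the part of the sum defining $f$ which runs over the facets not containing $x_0$. It is analytic near $x_0$ and invariant under $W_{x_0}$. So it is a convergent power series in the basic $W_{x_0}$-invariant polynomials of $x-x_0$. By Chevalley's restriction theorem, these polynomials extend to $K_0$-invariant polynomials on $\fp_0$. Hence $f_0$ extends to a $K_0$-invariant analytic function near $x_0$ in $\fp_0$. Its gradient $\Psi_0$ is analytic and $K_0$-equivariant, and it restricts to $\nabla f_0$ on $\fa$.

On $\mathring\Delta$, near $x_0$, we have $\Psi=\Psi_0-\log y$, with the logarithm taken in $V'$. By $K_0$-equivariance we get, for $x\in\fp_0\cap\fB$ near $x_0$,
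$$\Phi(x)=\exp(\Psi_0(x))\exp(-\log y(x))\,o=\exp(\Psi_0(x))\cdot\big(0,\ y(x)+\one-h\big).$$
Let $\fk_1$ be a complement of $\fz\cap\fk$ in $\fk$. The map $(Z,x)\mapsto\Ad(\exp Z)x$ from $\fk_1\times\fp_0$ to $\fp$ is an analytic diffeomorphism near $(0,x_0)$. With $a_0=\exp\Psi_0(x_0)\in\exp\fa$ we have
$$\Phi(\Ad(\exp Z)x)=a_0\cdot g(Z,x)\cdot\big(0,\ y(x)+\one-h\big),\qquad g(Z,x):=a_0^{-1}\exp(Z)\exp(\Psi_0(x)).$$
Here $g$ is analytic and $g(0,x_0)=1$. By Proposition~\ref{prop:half}, $G$ acts locally and analytically on $\fn^-\times V$, and $a_0$ acts linearly. So the right hand side is analytic on a full neighborhood of $(0,x_0)$. Its value at that point is $a_0\cdot(0,\one-h)$, as claimed.

3. We show that the Jacobian at $x_0$ is not zero. Choose $x_1\in\mathring\Delta$ on which no root vanishes. Put $x_t=x_0+t(x_1-x_0)$ and $H_t=\Psi(x_t)$. For small $t>0$ no root vanishes on $x_t$. We have $\ell_i(x_t)=t\,\ell_i(x_1)$ for $i\leq s$, and therefore $H_t=-(\log t)\,h+O(1)$ as $t\to0$.

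We compute the invariant volume of $X$ in both models, up to constant factors. In polar coordinates one finds that its density on $\fB$ at $x_t$ is
$$\delta_{\fB}(t)=\det D\Psi(x_t)\prod_{\alpha>0}\left(\frac{\sinh\alpha(H_t)}{\alpha(x_t)}\right)^{m_\alpha}.$$
The element $\exp H$ acts linearly on $\fn^-\times V$ with determinant $e^{-\tau(H)}$, where
$$\tau=\sum_{\alpha(v)>0}m_\alpha\alpha+\sum_i\lambda_i+\sum_{i<j}\frac{m_{ij}}2(\lambda_i+\lambda_j).$$
So the density on $\fU_v$ at $\Phi(x_t)=\exp(H_t)\cdot(0,\one)$ is $\delta_{\fU}(t)=e^{\tau(H_t)}=O(t^{-\tau(h)})$. The absolute value of the Jacobian at $x_t$ is a constant multiple of $\delta_\fB(t)/\delta_\fU(t)$. We bound the factors of $\delta_\fB(t)$ from below, writing $\gtrsim$ for an inequality up to a positive constant.
\begin{itemize}
\item By \eqref{eq:hess}, $D\Psi\geq\sum_{i\leq r}h_i\otimes h_i/\ell_i$. Hence $\det D\Psi(x_t)\gtrsim t^{-s}$.
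\item Integrating \eqref{eq:hess} from $s_\alpha x_t$ to $x_t$ gives $\alpha(H_t)/\alpha(x_t)\geq c$. Also $\alpha(x_t)$ is bounded. We use the first fact if $\alpha(h)=0$ and the second if $\alpha(h)\neq0$. For every root this gives $\sinh\alpha(H_t)/\alpha(x_t)\gtrsim t^{-|\alpha(h)|}$.
\item Let $\alpha=\frac12(\lambda_i-\lambda_j)\in\Sigma'$. Then $\alpha(x_t)=t\,\alpha(x_1)$. Since $s_\alpha$ fixes $\Psi_0(x_0)$, the number $\alpha(H_t)$ tends to $\frac12\log(\ell_j(x_1)/\ell_i(x_1))$. This limit is not zero, because $\ell_i-\ell_j$ is a non-zero multiple of $\alpha$. So for these roots we have the better bound $\sinh\alpha(H_t)/\alpha(x_t)\gtrsim t^{-1}$.
\end{itemize}
By (A3), $\alpha(h)\geq0$ when $\alpha(v)>0$. Altogether, $\delta_\fB(t)\gtrsim t^{-N}$ with
$$N=s+\sum_{\alpha(v)>0}m_\alpha\alpha(h)+\sum_{i\leq s<j}\frac{m_{ij}}2+\sum_{i<j\leq s}m_{ij}=\tau(h).$$
So the Jacobian at $x_t$ stays bounded away from zero as $t\to0$.
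\end{proof}

\subsection{Compactification and closed orbits}

\begin{prop}\label{prop:closed}
The map $\Phi$ is an analytic diffeomorphism, and $\overline\fB$ is an analytic compactification of $X$. The stabilizer of a vertex $v$ is $P_v$, and $Gv=\Ad(K)v$. Every non-empty closed $G$-invariant subset of $\overline\fB$ contains a vertex.
\end{prop}

\begin{proof}
The first assertion follows from Proposition~\ref{prop:bij} and the case $s=0$ of Proposition~\ref{prop:cayley}. By Propositions~\ref{prop:half} and~\ref{prop:cayley} and $K$-equivariance, the vector fields of $\fg$ on $\fB$ extend analytically to a ball around each point of $\overline\fB$. If two such balls intersect, their intersection is convex and meets $\fB$, because $\fB$ is convex. So the extensions agree there, and $\overline\fB$ is an analytic compactification.

A vertex $v$ corresponds to $0\in\fn^-\times V$, so it is fixed by $LN^+$. We have $G=KLN^+$, and $K$ acts on $\overline\fB$ by the adjoint action. Hence $Gv=\Ad(K)v$, and the stabilizer is $Z_K(v)LN^+=P_v$.

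Choose $H\in\fa$ such that $\lambda_i(H)\neq0$ for the dual bases at all vertices, and let $H^\#$ be its vector field on $\overline\fB$. By the last statement of Proposition~\ref{prop:cayley}, the zeros of $H^\#$ in $\Delta$ are the vertices. The flow of $H^\#$ preserves $\Delta$, and $H^\#=(D\Psi)^{-1}H$ on $\mathring\Delta$. By \eqref{eq:hess} and continuity, $\langle H,H^\#\rangle\geq c|H^\#|^2$ on $\Delta$. Let $Y$ be non-empty, closed and $G$-invariant. Then $Y\cap\Delta$ is non-empty, compact and invariant under the flow. A point where $\langle H,\cdot\rangle$ is maximal on this set is a zero of $H^\#$, hence a vertex.
\end{proof}

Propositions~\ref{prop:half}, \ref{prop:cayley} and~\ref{prop:closed} prove Theorem~\ref{thm:models}.

\section{Classification of analytic compactifications}\label{sec:class}

In this section $G$ is semisimple, $\overline X\subset M$ is an analytic compactification, and $p\in\overline X$ is a point with stabilizer $P_v$. We first show that $M$ looks like an upper half-space model near $p$.

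\subsection{Linearization}

We call a vector valued function on $X$ \emph{meromorphic at $p$} if, near $p$, it is a quotient of analytic functions on $M$ whose scalar denominator has no zero in $X$.

\begin{lem}\label{lem:mero}
Write $x\in X$ as $\exp(\xi(x))\,l\,o$, with $\xi(x)\in\fn^-$ and $l\in L$. The maps $x\mapsto\theta_x$ and $x\mapsto\xi(x)$ are meromorphic at $p$.
\end{lem}

\begin{proof}
In a chart at $p$, evaluation of vector fields gives linear maps $a_x\colon\fg\to\R^{\dim X}$ which depend analytically on $x$. Let $a_x^\dagger$ be the adjoint with respect to the Killing form and the standard inner product. For $x\in X$ the map $a_x$ is onto, its kernel is the $(+1)$-eigenspace of $\theta_x$, and the image of $a_x^\dagger$ is the $(-1)$-eigenspace. Hence
$$\theta_x=\Id-2\,a_x^\dagger(a_xa_x^\dagger)^{-1}a_x .$$
Put $u=\exp\xi(x)$. The space $\theta_x(\fl\oplus\fn^-)=\Ad(u)(\fl\oplus\fn^+)$ is a complement of $\fn^-$, and $\Ad(u)v$ is the projection of $v$ to it along $\fn^-$. So $\Ad(u)v$ is meromorphic at $p$. Finally, $\xi(x)$ is a polynomial in $\Ad(u)v$: one solves for its components successively along the eigenspaces of $\ad v$ in $\fn^-$.
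\end{proof}

\begin{lem}\label{lem:lin}
There is an analytic chart at $p$ in which the vector fields of $\fl$ are linear. There is an inner product on $T_pM$ for which $\fl\cap\fk$ acts by skew-symmetric maps and $\fl\cap\fp$ acts by symmetric maps.
\end{lem}

\begin{proof}
We complexify the germ of $M$ at $p$. The vector fields of $\fl_\CC$ vanish at $p$. So those of $(\fl\cap\fk)\oplus i(\fl\cap\fp)$ integrate to an action $\varphi$, by germs of biholomorphisms at $p$, of the simply connected group $\widetilde U$ with this Lie algebra. The image of $\widetilde U$ in the adjoint group of $\fg_\CC$ is compact, since it is the identity component of the centralizer of $v$ in a compact real form. The kernel $\Gamma$ is therefore a finitely generated discrete central subgroup.

By Lemma~\ref{lem:mero}, $x\mapsto\theta_x$ extends to a complex meromorphic germ $\Theta$. By analytic continuation of its infinitesimal equivariance, $\Theta\circ\varphi(\gamma)=\Ad(\gamma)\Theta\Ad(\gamma)^{-1}$ for $\gamma\in\widetilde U$. So $\Gamma$ preserves $\Theta$. Since $x\mapsto\theta_x$ is an immersion on $X$, there is a proper analytic subset outside of which $\Theta$ is holomorphic and immersive. Let $B$ be its complement in a small ball around $p$. The fibers of $\Theta|_B$ are discrete, and they form a globally subanalytic family. In such a family the number of connected components is bounded \cite{vdD}. So these fibers have at most $N$ points, for some $N$.

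Let $\gamma\in\Gamma$. For generic $z$ close enough to $p$, the points $z,\varphi(\gamma)z,\dots,\varphi(\gamma)^Nz$ lie in one such fiber, so two of them coincide. Hence $\varphi(\gamma)^{N!}=\Id$. Thus $\varphi$ factors through the compact group $U=\widetilde U/\{\gamma^{N!}\mid\gamma\in\Gamma\}$.

We now apply the averaging argument of Cartan and Bochner. In a chart centered at $p$, the map $\int_U (D_p\varphi(\gamma))^{-1}\circ\varphi(\gamma)\,d\gamma$ is tangent to the identity and linearizes $U$, hence also $\fl_\CC$. It is real, because complex conjugation normalizes the action of $U$. The real part of a $U$-invariant Hermitian product on $T_pM\otimes\CC$ gives the required inner product.
\end{proof}

\subsection{The local model}

\begin{prop}\label{prop:local}
There is a basis $h_1,\dots,h_r$ adapted to $v$ such that the identification $\fU_v\to X$ extends to an analytic diffeomorphism $\chi$ from a neighborhood of $0$ in $\fn^-\times V$ onto a neighborhood of $p$ in $M$.
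\end{prop}

\begin{proof}
Since $L$ fixes $p$ and $v$, we are free to replace $o$, $K$ and $\fa$ by their conjugates under an element of $L$.

1. We construct a slice. By Lemma~\ref{lem:lin}, $T_p(Gp)\cong\fn^-$ has an $\fl$-invariant complement $E$ in $T_pM$. Moreover, there are a convex open neighborhood $D$ of $0$ in $E$ and an analytic embedding $\iota\colon D\to M$ with $\iota(0)=p$ which intertwines the vector fields of $\fl$. The map $(\xi,y)\mapsto\exp(\xi)\iota(y)$ is a diffeomorphism near $0\in\fn^-\times E$. So there is $\varepsilon\in D$ with $\iota(\varepsilon)\in X$. After conjugation, $\iota(\varepsilon)=\exp(\eta)o$ with $\eta\in\fn^-$.

The projection $X\to Lo$ along the $N^-$-orbits is $L$-equivariant. Hence the isotropy algebra of $\varepsilon$ in $\fl$ is contained in $\fl\cap\fk$. Since $\dim E=\dim X-\dim\fn^-=\dim V$, it is equal to $\fl\cap\fk$. In particular $K_L$ fixes $\eta$, and $w\mapsto-w\cdot\varepsilon$ is an isomorphism $V\to E$. We use it to identify $E$ with $V$, and we write $\one$ for $\varepsilon$. The resulting representation $\rho$ of $\fl$ on $V$ satisfies $\rho(Z)=\ad Z$ for $Z\in\fl\cap\fk$.

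2. We define a Jordan product, as in the theorem of Koecher and Vinberg \cite[Section III.3]{FK}. Put $R_w=-\rho(w)$ and $w\circ w'=R_ww'=R_wR_{w'}\one$. This product is commutative, because $[V,V]\subset\fl\cap\fk$ annihilates $\one$, and $\one$ is its unit. Let $(\cdot|\cdot)$ be an inner product as in Lemma~\ref{lem:lin}. The maps $R_w$ are symmetric. The maps $[R_a,R_b]=\rho([a,b])$ are skew-symmetric derivations. Any skew-symmetric derivation $\partial$ satisfies $(\partial w|w^2)=-2(w^2|\partial w)$, so this number is zero. Therefore
$$([R_w,R_{w^2}]a\,|\,b)=(w^2\circ a\,|\,w\circ b)-(w\circ a\,|\,w^2\circ b)=([R_a,R_b]w\,|\,w^2)=0,$$
which is the Jordan identity. The algebra is formally real, since $(w^2|\one)=(w|w)$.

Let $h_1,\dots,h_{r'}$ be a Jordan frame. The operators $R_{h_i}$ commute, so $[h_i,h_j]$ centralizes $V$, and by invariance of the trace form $[h_i,h_j]=0$. For $H=\sum a_ih_i$ and $w\in V_{ij}$ we have $[[H,w],H]=[R_H,R_w]H=-\frac14(a_i-a_j)^2w$. So the frame spans a maximal abelian subspace of $V$. After conjugation by $K_L$ it is a basis of $\fa$, and the same formula gives (A2). The group $W_v$ is induced by Jordan automorphisms which preserve $\fa$. This gives (A1).

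Define $\nu\colon V_+\to\fn^-$ by $\nu(l\cdot\one)=\Ad(l)\eta$. We claim that on $D\cap V_+$
\begin{equation}\label{eq:slice}
\iota(l\cdot\one)=l\exp(\eta)\,o=\exp(\nu(l\cdot\one))\,l\,o .
\end{equation}
Indeed, both sides agree at $\one$ and intertwine the vector fields of $\fl$. These vector fields span every tangent space of the convex set $D\cap V_+$.

3. We prove that $\alpha(h_i)\geq0$ if $\alpha(v)>0$. Let $H=\sum a_ih_i$ with all $a_i>0$, and put $x=\exp(\eta)o$. By \eqref{eq:slice}, $\exp(tH)x=\iota(e^{-tH})$ for large $t$, and this tends to $p$. Let $\beta$ be a root with $\beta(H)>0$, and let $0\neq\zeta\in\fg_\beta$. By the Iwasawa decomposition, the isotropy algebra of $x$ contains an element $\zeta+\zeta'$, with $\zeta'$ in the sum of the non-positive eigenspaces of $\ad H$. The element $e^{-t\beta(H)}\Ad(\exp tH)(\zeta+\zeta')$ lies in the isotropy algebra of $\exp(tH)x$, and it tends to $\zeta$. Hence $\zeta\in\Lie(P_v)$, i.e.\ $\beta(v)\geq0$. Taking $\beta=-\alpha$, we see that $\alpha(v)>0$ implies $\alpha(H)\geq0$. Now let $H$ tend to $h_i$.

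4. We prove integrality. Write $\eta=\sum\eta_{-\alpha}$ with $\eta_{-\alpha}\in\fg_{-\alpha}$. Let $y\in D\cap V_+\cap\fa$ and $x=\iota(y)$. By \eqref{eq:slice},
$$\xi(x)=\nu(y)=\sum_{\alpha(v)>0}y^\alpha\eta_{-\alpha},\qquad e^{-\ad\xi(x)}\,\theta_x\,e^{\ad\xi(x)}\big|_{\fg_\alpha}=y^{2\alpha}\,\theta\big|_{\fg_\alpha}.$$
By Lemma~\ref{lem:mero}, both expressions are quotients of functions of $y$ which are analytic at $0\in\fa$. A monomial with real exponents has this property only if its exponents are integers. To see this, fix generic positive values of all variables but one, and compare orders of vanishing. Together with Step 3 this proves (A3). It also shows that $\nu$ is given on $V_+\cap\fa$ by a polynomial without constant term. By Lemma~\ref{lem:poly}, $\nu$ is a polynomial on $V$, and $\nu(0)=0$.

The Jordan structure of Step 2 is the one of Proposition~\ref{prop:jordan}, by uniqueness. The map
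$$\chi(\xi,y):=\exp(\xi)\exp(-\nu(y))\,\iota(y)$$
is an analytic diffeomorphism near $0$. By \eqref{eq:slice}, it extends the identification $\fU_v\to X$.
\end{proof}

\subsection{Compactifications with one closed orbit}

\begin{prop}\label{prop:cone}
If $Gp$ is the only closed orbit in $\overline X$, then the basis of Proposition~\ref{prop:local} generates the cone $C_v$.
\end{prop}

\begin{proof}
By (A3), the cone $C$ generated by the $h_i$ is contained in $C_v$. Suppose that $C\neq C_v$. A generic segment from the interior of $C$ to an interior point of $C_v$ outside $C$ leaves $C$ through the relative interior of a facet. So, after renumbering, there is $H\in\fa$ with
$$\lambda_1(H)=0,\qquad\lambda_i(H)>0\ \text{ for }i>1,\qquad\alpha(H)>0\ \text{ whenever }\alpha(v)>0 .$$
Let $Y\subset M$ be the zero set of the vector field of $H$. In the chart $\chi$ this vector field is linear, and $Y$ is the line $\{0\}\times\R h_1$. Fix a small $\delta>0$, and put
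$$q=\chi(0,\delta h_1)\in\overline X,\qquad\gamma(t)=\exp(-th_1)\,q .$$
For $t\leq0$ we have $\gamma(t)=\chi(0,e^t\delta h_1)$. The flow of $h_1$ preserves $Y$, so $\gamma$ is a homeomorphism from $\R$ onto an open subset of $Y$. This subset is relatively compact. A closed real analytic set has a locally finite triangulation \cite{Loj}. Hence $\gamma$ is an injective curve in a finite graph, and so it has a limit $p'\in\overline X$ as $t\to+\infty$.

We determine $p'$. The isotropy algebra of $q$ contains $\ker\lambda_1\subset\fa$. If $\alpha(v)>0$, then $\alpha(H)>0$, so $\alpha(h_i)>0$ for some $i>1$. By \eqref{eq:theta} and \eqref{eq:field}, the isotropy algebra therefore contains $\fn^+$. It also contains $\fg_\alpha$ for the roots $\alpha=\frac12(\lambda_i-\lambda_j)\in\Sigma_v$ with $i>j$, because $-\lambda_1+\alpha$ is not a weight of $V$. These root spaces and $\fn^+$ form the Lie algebra of the group $N_0$ of an Iwasawa decomposition $G=K\exp(\fa)N_0$.

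It follows that $p'$ is fixed by $\exp(\fa)N_0$. So $Gp'=Kp'$ is closed, and hence equal to $Gp$. By the Bruhat decomposition, $N_0$ has only one fixed point in $G/P_v$. Thus $p'=p$.

For some large $t$ we then have $\gamma(t)=\chi(0,\delta'h_1)$ with $|\delta'|<\delta$. Flowing back for time $t$ gives $q=\chi(0,e^{-t}\delta'h_1)$. This contradicts the injectivity of $\chi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
By Proposition~\ref{prop:weyl} and Theorem~\ref{thm:models}, conditions (b) and (c) are equivalent and imply (a). Let $\overline X$ be as in (a). Propositions~\ref{prop:local} and~\ref{prop:cone} give an admissible choice of normals on $\conv(Wv)$, so (b) holds. Let $\fB$ be the corresponding precompact model. We show that $\overline\fB$ and $\overline X$ are isomorphic.

By Propositions~\ref{prop:cayley} and~\ref{prop:local}, $\Phi$ extends to an analytic diffeomorphism from a neighborhood of $v$ in $\fp$ onto a neighborhood of $p$ in $M$. By Proposition~\ref{prop:closed}, every $G$-orbit in $\overline\fB$ has $v$ in its closure. Translating by $G$, we obtain such an extension near every point of $\overline\fB$. These extensions define a continuous, locally injective $G$-map $\overline\Phi\colon\overline\fB\to\overline X$. It is onto, since its image is compact and dense.

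By local injectivity, the set of points of $\overline\fB$ which share their image with another point is compact. It is also $G$-invariant. If it is not empty, it contains $v$, so there is $x\neq v$ with $\overline\Phi(x)=p$. The fiber over $p$ is finite, so $x$ is fixed by the identity component of $P_v$. Then $Gx$ is compact, hence equal to $Gv$. But $\overline\Phi$ is injective on $Gv$, since $v$ and $p$ have the same stabilizer. This contradiction shows that $\overline\Phi$ is an isomorphism.

Finally, the weights of $\fa$ on $T_pM/T_p(Gp)\cong V$ are invariants of the compactification. For a free node $\alpha$, the only weight proportional to $\alpha$ is $-2\alpha/k_\alpha$. So different choices of normals give non-isomorphic compactifications.
\end{proof}

\section{Realizations of classical and exceptional symmetric spaces}\label{sec:examples}

\subsection{The groups \texorpdfstring{$\Sp_2(A,\sigma)$}{Sp2(A,sigma)}}\label{sec:sp2}

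Let $(A,\sigma)$ be a finite-dimensional real algebra with an anti-involution. Let $a\mapsto a^*$ be a second anti-involution which commutes with $\sigma$, and assume that left multiplication by $a^*a$ has positive trace for $a\neq0$. For products of the Hermitian algebras $\Mat(n,\R)$, $\Mat(n,\CC)$, $\Mat(n,\HH)$ with conjugate transposition we take $a^*=\sigma(a)$. For their complexifications we take the anti-linear extension of the conjugate transposition. Let $G$ be the identity component of
$$\Sp_2(A,\sigma)=\left\{g\in\Mat_2(A)\ \middle|\ \sigma(g)^T\begin{pmatrix}0&1\\-1&0\end{pmatrix}g=\begin{pmatrix}0&1\\-1&0\end{pmatrix}\right\}.$$
It acts on the Euclidean space $A^2$ and is stable under taking adjoints. We have
$$\fp=\left\{\begin{pmatrix}a&b\\b^*&-\sigma(a)\end{pmatrix}\ \middle|\ a=a^*,\ b=\sigma(b)\right\}.$$
We choose $\fa$ containing $v=\diag(-1,1)$. Then $P_v$ is the stabilizer of the isotropic line $(0,1)^TA$.

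\begin{prop}\label{prop:cube}
The unit ball $\Delta\subset\fa$ of the operator norm is a cube with vertex $v$. It has an admissible choice of normals for which
$$\fB=\{x\in\fp\mid\|x\|<1\},\qquad\Phi(x)=\exp(\artanh x)\,o,\qquad\fU_v=A^\sigma\times\{aa^*\mid a\in A^\times\}.$$
\end{prop}

\begin{proof}
Let $\mu_1,\dots,\mu_{r'}$ be the weights of $\fa$ on $A^2$, taken up to sign. None is zero, since $v$ is invertible. Take $x\in\fa$ such that the numbers $\pm\mu_i(x)$ are distinct. Let $e_i$ be the difference of the spectral projections of $x$ for $\mu_i(x)$ and $-\mu_i(x)$. It is an odd polynomial in $x$, and $\fp$ is closed under odd powers, so $e_i\in\fa$. Every $H\in\fa$ equals $\sum\mu_i(H)e_i$. Hence the $e_i$ form an orthogonal basis of $\fa$, the group $W$ acts on it by signed permutations, and $\Delta=\{|\mu_i|\leq1\}$.

We choose the normals $\pm\frac12e_i$. At the vertex $\sum\epsilon_ie_i$, $\epsilon_i=\pm1$, we get $\lambda_i=2\epsilon_i\mu_i$. Roots are differences of weights, so they have the form $\pm\mu_i\pm\mu_j$. Conditions (A1)--(A3) follow. Further,
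$$\Psi=\sum_i\frac12\log\Big(\frac{1+\mu_i}{1-\mu_i}\Big)\,e_i=\artanh .$$

At $v$, the space $\fn^-\cong A^\sigma$ consists of the strictly upper triangular matrices in $\fg$. We identify $\{w\in A\mid w=w^*\}$ with $V$ by $w\mapsto\frac12\diag(-w,\sigma(w))$. The normals at $v$ then correspond to a Jordan frame for the product $\frac12(ww'+w'w)$. The action $w\mapsto awa^*$ of $\diag(a,\sigma(a)^{-1})$ differentiates to the representation $\rho$. So this is the Jordan structure of Proposition~\ref{prop:jordan}.
\end{proof}

We compare this with \cite{ABRRW}. Let $j$ be the imaginary unit adjoined to $A$ there; it is complex in the Hermitian case and quaternionic in the complexified case. In both cases $j\sigma(a)=a^*j$. The point $(\xi,y)\in\fU_v$ is the point $\xi+yj$ of their upper half-space. For the Cayley matrix $T=\frac1{\sqrt2}\left(\begin{smallmatrix}1&j\\j&1\end{smallmatrix}\right)$ and $x\in\fp$ with first row $(a,b)$, the matrix $T^{-1}xT$ is off-diagonal, with upper right entry $z(x)=b+aj$. So $\exp(x)o$ is the point $z(\tanh x)$ of their precompact model. Thus the linear map $z$ identifies $\fB$ with that model, compatibly with the action of $G$.

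\begin{rem}
For $\SO(4n,\CC)$ and $\GL(2n,\CC)$, the vertices of the cube form $2$ and $2n+1$ orbits under $W$, respectively, so there are several closed orbits. This is the reason why Theorem~\ref{thm:models} is stated for general polytopes and reductive groups.
\end{rem}

\subsection{Maximal parabolic subgroups}

\begin{cor}\label{cor:max}
Let $G$ be simple of real rank $r\geq2$, and let $I=\Pi\setminus\{\alpha\}$. An analytic compactification whose only closed orbit is $G/P_v$ exists exactly in the following cases, in Bourbaki's numbering, and it is then unique:
\begin{enumerate}
\item $\Sigma$ has type $A_r$, and $\alpha$ is $\alpha_1$ or $\alpha_r$;
\item $\Sigma$ has type $B_r$, $C_r$ or $BC_r$, and $\alpha=\alpha_r$;
\item $\Sigma$ has type $B_2$ or $G_2$, and $\alpha$ is either simple root.
\end{enumerate}
\end{cor}

\begin{proof}
Condition (c) of Theorem~\ref{thm:class} says that $\Sigma_v$ has type $A_{r-1}$ and is joined to $\alpha$ at an end node. There is no free node.
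\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:intro}]
In (1) the root system is $C_n$ and $\alpha=\alpha_n$, so the claim follows from Corollary~\ref{cor:max} and Section~\ref{sec:sp2}. In (2) the root system is $B_r$ or $D_r$ with $r\geq3$, and $\alpha=\alpha_1$; for $D_3=A_3$ this is the middle node. These cases are not in the list. In (3) the system $\Sigma_v$ has type $E_6$. If $G/P_v$ were an orbit, Proposition~\ref{prop:local} would give an adapted basis, and all components of $\Sigma_v$ would have type $A$.
\end{proof}

\subsection{Exceptional groups}

\begin{ex}
The table lists, for each complex exceptional group, one subset $I$ satisfying condition (c), together with the resulting upper half-space model. The precompact model is the interior of the convex hull of $\Ad(K)v$.
$$\begin{array}{c|l|l}
G&I&\fU_v\\\hline
G_2(\CC)&\{\alpha_1\}&\CC^5\times\Herm^+(2,\CC)\\
F_4(\CC)&\{\alpha_1,\alpha_4\}&\CC^{22}\times\Herm^+(2,\CC)\times\Herm^+(2,\CC)\\
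E_6(\CC)&\{\alpha_1,\alpha_5,\alpha_6\}&\CC^{32}\times\Herm^+(3,\CC)\times\Herm^+(2,\CC)\times\R_{>0}\\
E_7(\CC)&\{\alpha_1,\alpha_5,\alpha_6,\alpha_7\}&\CC^{56}\times\Herm^+(4,\CC)\times\Herm^+(2,\CC)\times\R_{>0}\\
E_8(\CC)&\{\alpha_1,\alpha_5,\alpha_6,\alpha_7,\alpha_8\}&\CC^{109}\times\Herm^+(5,\CC)\times\Herm^+(2,\CC)\times\R_{>0}
\end{array}$$
For the split real forms, one replaces $\CC$ by $\R$ and Hermitian matrices by symmetric ones.
\end{ex}

\begin{ex}\label{ex:G2}
Let $G$ be the split real group of type $G_2$, with short simple root $\beta$ and long simple root $\alpha$, and let $I=\{\beta\}$. The polytope is a hexagon, and $\overline\fB$ is a convex body of dimension $8$. Here $k_\alpha=3$, so $-\frac23\alpha$ is a weight of $\fa$ on the tangent space at $v$. The weights of an algebraic representation of $P_v$ lie in the root lattice, and $-\frac23\alpha$ does not. So this compactification is not the closure of an open orbit in the real points of a smooth algebraic $G$-variety. By Corollary~\ref{cor:max} it is the only analytic compactification whose only closed orbit is $G/P_v$. For this flag manifold, therefore, the analytic problem has a solution and the algebraic problem has none.
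\end{ex}

\end{document}
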